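# THE 80% RULE FOR MEAN-VARIANCE PORTFOLIOS: A PROOF WITHOUT OPTIMIZATION

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the 80% rule of Li and Zhou: in a market with deterministic coefficients, a continuous-time mean-variance efficient portfolio attains its discounted target by the terminal date with probability above 0.8072. The probability of missing the target is written as a single integral, and the rule follows by discarding the negative part of the integrand. No function has to be minimized, and the bound obtained, 0.8076, is slightly better than the original one.

**1. Introduction.** An investor in the model of Markowitz [6] fixes a target for her expected terminal wealth and, among the portfolios that meet it, chooses the one of least variance. The continuous-time problem with deterministic coefficients was solved in closed form by Zhou and Li [8]. Since the target constrains only an expectation, it is natural to ask how often the wealth actually reaches it. Li and Zhou [5] proved that, whatever the market, the target and the horizon, the discounted target is reached by the terminal date with probability at least

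$$
(1.1)\qquad C:=N\Big(\frac1{\sqrt5}\Big)+\frac1{12}\sqrt{\frac{10}{\pi}}\,e^{-1/10}\approx0.8072,
$$

where $N$ is the standard normal distribution function. They called this the 80% rule. Labbé and Watier [4] later extended it to cone-constrained portfolios.

The proof in [5] has two parts. The first is a routine first-passage computation, which expresses the probability as a function $f$ of one variable. The second, where the difficulty lies, bounds $f$ from below. On $[1,\infty)$, a tabulated estimate of the normal tail replaces $f$ by an auxiliary function, which is shown to be increasing. On $[0,1]$, the endpoint values are evaluated, the first-order condition replaces $f$ at its critical points by a second auxiliary function, and that function is minimized in turn. The function $f$ also occurs in the work of Hu, Lu, Zhou and Zhou [3] on inverse Gaussian laws. They show, by two successive differentiations, that it has a unique minimum point, which they characterize implicitly. This would dispose of the case distinction in [5], but the minimum value would still have to be estimated.

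We replace the whole second part by one identity. It writes the probability of missing the target as the integral of the fixed weight $5-a^{-2}$ against a nonnegative function lying below the normal density. The constant (1.1) results from dropping the range where the weight is negative. The argument uses no tail estimate, case distinction, critical point or auxiliary minimization. Only two outside facts are needed, both also quoted in [5]: the form of the efficient portfolio, and the law of the maximum of a Brownian motion with drift.

Section 2 sets up the model and states these two facts. Section 3 contains the complete proof. Section 4 relates it to the earlier arguments and explains where the constants come from.

**2. Mean-variance model and known results.** Fix $T>0$ and a standard $m$-dimensional Brownian motion $W$ on a filtered probability space. A prime denotes transposition. The market consists of a bank account with interest rate $r(t)>0$ and $m$ stocks with appreciation rates $\mu_i(t)$ and $m\times m$ volatility matrix $\sigma(t)$. All these coefficients are deterministic. Put

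$$
B(t):=(\mu_1(t)-r(t),\ldots,\mu_m(t)-r(t)),\qquad \theta(t):=B(t)(\sigma(t)')^{-1},
$$

$$
\beta(t):=\int_0^t|\theta(s)|^2\,ds,\qquad b:=\beta(T),\qquad D(t):=e^{-\int_t^Tr(s)\,ds}.
$$

We work under the hypotheses of [5].

ASSUMPTION A1. There is $\delta>0$ such that $\sigma(t)\sigma(t)'\ge\delta I$ on $[0,T]$.

ASSUMPTION A2. $0<b<\infty$.

A *portfolio* is a progressively measurable, square-integrable process $\pi(\cdot)$ whose $m$ components are the amounts held in the stocks. Starting from $x_0>0$, it generates the wealth

$$
(2.1)\qquad dx(t)=[r(t)x(t)+B(t)\pi(t)]\,dt+\pi(t)'\sigma(t)\,dW(t),\qquad x(0)=x_0.
$$

DEFINITION 2.1. Given a target $z\ge x_0/D(0)$, a portfolio is *efficient* if it minimizes $\operatorname{Var}x(T)$ subject to $Ex(T)=z$.

THEOREM 2.1 (Zhou and Li [8]). *The efficient portfolio $\pi^z$ and its wealth $x^z$ satisfy*

$$
(2.2)\qquad \pi^z(t)=[\sigma(t)\sigma(t)']^{-1}B(t)'\,[\gamma D(t)-x^z(t)],\qquad \gamma:=\frac{z-e^{-b}x_0/D(0)}{1-e^{-b}}.
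$$

The second fact is the reflection principle with drift; see [7], Corollary 7.2.2, or [1], page 250, formula 1.1.4.

THEOREM 2.2. *If $\widehat W$ is a standard one-dimensional Brownian motion, $\nu\in\mathbb R$ and $t,y>0$, then*

$$
P\Big(\max_{0\le s\le t}\,[\nu s+\widehat W(s)]<y\Big)=N\Big(\frac{y-\nu t}{\sqrt t}\Big)-e^{2\nu y}N\Big(\frac{-y-\nu t}{\sqrt t}\Big).
$$

**3. Probability of goal-achieving: A single integral.** Let

$$
\tau^z:=\inf\{t\in[0,T]:x^z(t)=zD(t)\},\qquad \inf\varnothing:=+\infty.
$$

If $z=x_0/D(0)$, then $\tau^z=0$, so we assume $z>x_0/D(0)$. We begin with the first-passage computation. It is a condensed form of Theorems 3.1 and 3.2 of [5], and we include its proof.

THEOREM 3.1. *With $u:=\sqrt b/2$, the probability of missing the target is*

$$
(3.1)\qquad P(\tau^z>T)=q(u):=N(-u)-e^{12u^2}N(-5u).
$$

PROOF. Let $Y(t):=\gamma-x^z(t)/D(t)$ and $M(t):=\int_0^t\theta(s)\,dW(s)$. By (2.1) and (2.2), $dY=-Y(|\theta|^2\,dt+\theta\,dW)$, so

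$$
Y(t)=Y(0)\,e^{-\frac32\beta(t)-M(t)}.
$$

The definition of $\gamma$ gives $Y(0)=[z-x_0/D(0)]/(1-e^{-b})>0$ and $\gamma-z=e^{-b}Y(0)$. Hence $x^z(t)=zD(t)$ exactly when $\frac32\beta(t)+M(t)=b$.

The continuous processes $M(\cdot)$ and $\widehat W(\beta(\cdot))$ have the same law, both being centered Gaussian with covariance $\beta(s\wedge t)$. As $\beta$ maps $[0,T]$ onto $[0,b]$,

$$
P(\tau^z>T)=P\Big(\max_{0\le s\le b}\,[\tfrac32s+\widehat W(s)]<b\Big).
$$

Now apply Theorem 2.2 with $\nu=3/2$ and $t=y=b=4u^2$. □

Write $n(a):=e^{-a^2/2}/\sqrt{2\pi}$ for the normal density. The following identity is the key step.

LEMMA 3.1. *For every $u>0$,*

$$
(3.2)\qquad q(u)=\frac16\int_u^\infty(5-a^{-2})\,\big[n(a)-e^{12u^2}n(5a)\big]\,da.
$$

PROOF. For $c=1$ and for $c=5$ we have $5+c^2=6c$, and therefore

$$
(5-a^{-2})\,n(ca)=6c\,n(ca)+\frac{d}{da}\,\frac{n(ca)}{a}.
$$

Integrating,

$$
(3.3)\qquad \frac16\int_u^\infty(5-a^{-2})\,n(ca)\,da=N(-cu)-\frac{n(cu)}{6u},\qquad c=1,5.
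$$

Subtract $e^{12u^2}$ times the case $c=5$ from the case $c=1$. The terms containing $1/u$ cancel, because $e^{12u^2}n(5u)=n(u)$. □

THEOREM 3.2 (The 80% rule). *For every market, horizon and target as above,*

$$
(3.4)\qquad P(\tau^z\le T)\ \ge\ C+\varepsilon\ >\ C,
$$

*where $C$ is the constant (1.1) and $\varepsilon:=N(-\sqrt5)-\frac{\sqrt5}{6}\,n(\sqrt5)$.*

PROOF. For $a\ge u$ we have $1\le e^{12u^2}\le e^{12a^2}=n(a)/n(5a)$. So the bracket in (3.2) lies between $0$ and $n(a)-n(5a)$. The weight $5-a^{-2}$ is positive exactly when $a>1/\sqrt5$. Consequently,

$$
q(u)\le\frac16\int_{1/\sqrt5}^\infty(5-a^{-2})\,[n(a)-n(5a)]\,da=(1-C)-\varepsilon.
$$

The equality is (3.3) with lower limit $1/\sqrt5$: the case $c=1$ gives $1-C$, and the case $c=5$ gives $\varepsilon$. The latter is the integral of a positive function, so $\varepsilon>0$. Theorem 3.1 now yields (3.4). □

Theorem 3.2 contains the main result of [5], namely its Theorem 3.3. Numerically, $C\approx0.80717$ and $\varepsilon\approx0.00047$, so

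$$
P(\tau^z\le T)>0.8076.
$$

The customary figure 0.8072 is $C$ rounded upward, and the term $\varepsilon$ shows that the rule holds with that figure too. There is little room for further improvement, since (3.1) gives $P(\tau^z\le T)\approx0.8106$ when $b=0.64$.

**4. Discussions.** The two halves of (3.3) have appeared separately. For $c=1$, the right-hand side is $1-h(2u)$, where $h$ is the second auxiliary function of [5]. For $c=5$, it is a constant multiple of the function whose zero locates the minimum in [3], Theorem 2.1, with $\kappa=3/2$. In both papers these functions arise from a first-order condition and are then differentiated to study their monotonicity. Differentiating $n(a)/a$ is itself a classical device for normal tails, going back at least to Gordon [2]. The observation made here is that the two halves carry the *same* weight and that their boundary terms cancel. They therefore combine into the formula (3.2) for the probability itself, valid at every $u$, from which the bound can be read off.

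The numbers 5 and 6 are not accidental. Let $S$ be the first time at which $\nu s+\widehat W(s)$ reaches $y$, where $\nu,y>0$, so that $ES=y/\nu$. For $\kappa>1$, put

$$
t:=\kappa ES,\qquad u:=\frac{\nu t-y}{\sqrt t},\qquad k:=\frac{\kappa+1}{\kappa-1}.
$$

Theorem 2.2 gives $P(S>t)=N(-u)-e^{(k^2-1)u^2/2}N(-ku)$. Since $k+c^2=(k+1)c$ for $c=1$ and $c=k$, the proofs of Lemma 3.1 and Theorem 3.2 apply with the weight $k-a^{-2}$. They give

$$
P(S\le\kappa ES)>N\Big(\frac1{\sqrt k}\Big)+\frac{\sqrt k}{k+1}\,n\Big(\frac1{\sqrt k}\Big).
$$

This is an explicit lower bound for the minimum characterized in [3]. The 80% rule is the case $\kappa=3/2$, $k=5$: on the clock $\beta$, the investor's horizon $b$ is always one and a half times the mean passage time $2b/3$.

The proof uses the deterministic nature of the coefficients twice, in the feedback form (2.2) and in the Gaussian law of $M$. It therefore does not address the question, raised in [5], of what becomes of the rule when the coefficients are random.

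## REFERENCES

[1] BORODIN, A. N. and SALMINEN, P. (2002). *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed. Birkhäuser, Basel.

[2] GORDON, R. D. (1941). Values of Mills' ratio of area to bounding ordinate and of the normal probability integral for large values of the argument. *Ann. Math. Statist.* **12** 364–366.

[3] HU, Z.-C., LU, P., ZHOU, Q.-Q. and ZHOU, X.-W. (2023). The infimum values of the probability functions for some infinitely divisible distributions motivated by Chvátal's theorem. arXiv:2308.07678.

[4] LABBÉ, C. and WATIER, F. (2013). Goal achieving probabilities of cone-constrained mean-variance portfolios. *Les Cahiers du GERAD* G-2013-92.

[5] LI, X. and ZHOU, X. Y. (2006). Continuous-time mean-variance efficiency: The 80% rule. *Ann. Appl. Probab.* **16** 1751–1763. arXiv:math/0702249.

[6] MARKOWITZ, H. (1952). Portfolio selection. *J. Finance* **7** 77–91.

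[7] SHREVE, S. E. (2004). *Stochastic Calculus for Finance II: Continuous-Time Models*. Springer, New York.

[8] ZHOU, X. Y. and LI, D. (2000). Continuous-time mean-variance portfolio selection: A stochastic LQ framework. *Appl. Math. Optim.* **42** 19–33.
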